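\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ed}{\mathsf{ed}}
\newcommand{\similarity}{\mathsf{sim}}
\newcommand{\Left}{\mathsf{l}}
\newcommand{\Right}{\mathsf{r}}
\newcommand{\JOIN}{\mathsf{JOIN}}
\newcommand{\COMPUTE}{\mathsf{COMPUTE}}

\title{A Short Proof that (Unweighted) Tree Edit Distance\\ is Truly Sub-cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao [FOCS 2021] proved that the (unweighted) \emph{tree edit distance} between trees with $n$ and $m$ nodes can be computed in $O(nm^{1.9546})$ randomized and $O(nm^{1.9639})$ deterministic time. Faster algorithms are now known, but they either build on Mao's algorithm or are considerably more involved.

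We give a short proof of Mao's theorem. From the same black box, the max-plus product of bounded-difference matrices, we get a deterministic $O(nm^{1.8603})$ time algorithm. If one prefers to avoid that black box, Strassen's algorithm is enough for $O(nm^{1.94})$.

Our algorithm is one recursive procedure that uses no data structure beyond arrays. It splits a grid-like graph along small separators and keeps the distances between separator vertices, at the cost of two max-plus products per update.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Tree edit distance extends string edit distance to rooted ordered trees with labeled nodes. It counts the deletions and relabelings needed to make two such trees equal, and it is a standard way to compare RNA secondary structures and XML documents.

\paragraph{Previous results.} Table~\ref{table:ted} lists the main running times. Dynamic programming reached $O(n^3)$ in 2007. Mao \cite{Mao21} obtained the first truly sub-cubic bound, using the bounded-difference max-plus product of Bringmann, Grandoni, Saha, and Vassilevska Williams \cite{BGSV16}. D\"urr \cite{Dur23} improved the exponent by using a faster product in Mao's algorithm. Nogler, Polak, Saha, Vassilevska Williams, Xu, and Ye \cite{NPS25} then gave a tight reduction to monotone min-plus product. Jin, Park, Saha, and Xu \cite{JPSX26} derandomized that product, and with it the algorithm of \cite{NPS25}.

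\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Runtime ($m=n$) & Authors & Year\\
\hline
$O(n^6)$ & Tai \cite{Tai79} & 1979\\
$O(n^4)$ & Zhang and Shasha \cite{ZS89} & 1989\\
$O(n^3\log n)$ & Klein \cite{Kle98} & 1998\\
$O(n^3)$ & Demaine, Mozes, Rossman, and Weimann \cite{DMRW07} & 2007\\
$O(n^{2.9546})$ & Mao \cite{Mao21} & 2021\\
$O(n^{2.9149})$ & D\"urr \cite{Dur23} & 2023\\
$O(n^{2.686})$ & Nogler et al.\ \cite{NPS25}; deterministic by \cite{JPSX26} & 2025, 2026\\
\hline
\end{tabular}
\caption{Running times for unweighted tree edit distance}\label{table:ted}
\end{table}

\subsection{Main result}

We give a new proof of the following theorem.

\begin{theorem}[Mao \cite{Mao21}]\label{thm:mao}
The unweighted tree edit distance between trees with $n$ and $m$ nodes can be computed in $O(nm^{1.9546})$ randomized time and in $O(nm^{1.9639})$ deterministic time.
\end{theorem}

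We deduce it from a reduction that loses nothing in the exponent.

\begin{theorem}\label{thm:main}
Let $\alpha>2$ be a constant. Suppose that the max-plus product of two $k\times k$ bounded-difference matrices can be computed deterministically in $O(k^\alpha)$ time. Then the unweighted tree edit distance between trees with $n$ and $m$ nodes can be computed deterministically in $O(nm^{\alpha-1})$ time.
\end{theorem}

By \cite{BGSV16} we may take $\alpha=2.8603$ (Theorem~\ref{thm:bd}). The resulting deterministic $O(nm^{1.8603})$ time algorithm meets both bounds in Theorem~\ref{thm:mao}. Appendix~\ref{app:bd} derives $\alpha=2.94$ directly from Strassen's algorithm, and this also meets both bounds. We claim no new exponent, since a reduction that is tight up to sub-polynomial factors is already in \cite{NPS25}. Our contribution is the proof.

\subsection{Related research}\label{sec:related}

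The closest work is \cite{NPS25}, which also uses divide and conquer on border-to-border distances in an alignment graph for trees. We compare the two in Section~\ref{sec:review}. For strings, combining such distance matrices goes back to Apostolico, Atallah, Larmore, and McFaddin \cite{AALM90}. Gorbachev and Kociumaka \cite{GK25} added backward edges to the alignment graph of two strings to make it strongly connected, and we adapt this idea to trees.

The shape of our recursion comes from nested dissection \cite{LRT79} and from offline dynamic graph algorithms such as Eppstein's \cite{Epp94}. Our decomposition of a tree is a static variant of top trees \cite{AHLT05}, built with the peeling rule of \cite{Kle98,Mao21}. Similar pieces appear in algorithms for bounded and approximate tree edit distance \cite{KS25,HKNS26}. We follow the notation of \cite{Mao21}, but use none of the lemmas of these papers.

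\subsection{Technique overview}

\paragraph{One graph with self-referential weights.} An optimal way to edit two trees is a heaviest path in a grid that has one extra edge, a \emph{shortcut}, for each pair of nodes. The weight of a shortcut is itself given by a heaviest path, which uses only shortcuts of pairs of descendants. So it is enough to insert the shortcuts bottom-up, answering one distance query before each insertion.

\paragraph{Small separators.} Take a suitable piece of $k$ nodes from each tree. The $k^2$ shortcuts between these pieces are separated from all other shortcuts by $O(k)$ grid points. While we insert them, all we need to know about the rest of the graph is the distance matrix on these points. This gives a recursion of the form $T(k)=4T(k/2)+O(k^\alpha)$.

\paragraph{Bounded differences.} We also allow backward steps in the grid, at a constant penalty that is large enough to make them useless. Then all distances are finite, and distances from neighboring points differ by a constant. This is exactly what the fast product needs.

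\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:review} reviews the earlier sub-cubic algorithms. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}. Section~\ref{sec:future} discusses faster products and weights.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions for tree edit distance}

We work on a word RAM and compare labels in constant time. The input trees $T_1$ and $T_2$ have $n$ and $m$ nodes. We assume $n\ge m$, since otherwise swapping the trees only improves the bounds. When a node is deleted, its children take its place, in order. The distance $\ed(T_1,T_2)$ is the least number of deletions and relabelings, applied to either tree, that turn the two trees into the same forest.

The \emph{bi-order traversal sequence} $T(1),\dots,T(2|T|)$ of a tree $T$ records each node when a left-to-right depth-first search enters it, and again when the search leaves it. We denote the two indices of a node $u$ by $\Left(u)$ and $\Right(u)-1$, so the subtree of $u$ occupies the interval $[\Left(u),\Right(u))$.

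A \emph{pair} is an element $e=(u,v)$ of $T_1\times T_2$. Let $\eta(e)=2$ if $u$ and $v$ have the same label, and $\eta(e)=1$ otherwise. A pair $(u',v')$ is \emph{below} $(u,v)$ if $u'$ is a proper descendant of $u$ and $v'$ is a proper descendant of $v$.

\begin{definition}[Grid]
The \emph{points} are the elements of $\{1,\dots,2n+1\}\times\{1,\dots,2m+1\}$, ordered coordinate-wise. For $1\le i\le 2n$ and $1\le j\le 2m$, the \emph{cell} $(i,j)$ is the unit square with lower-left corner $(i,j)$. It lies in \emph{column} $i$ and \emph{row} $j$, and it \emph{belongs to} the pair $(T_1(i),T_2(j))$.
\end{definition}

Four cells belong to each pair $e=(u,v)$. Among them are its \emph{opening cell}, with lower-left corner $s_e=(\Left(u),\Left(v))$, and its \emph{closing cell}, with upper-right corner $t_e=(\Right(u),\Right(v))$.

\begin{definition}[Mapping and similarity]
A set $M$ of pairs is a \emph{mapping} if its opening and closing cells can be listed so that both coordinates strictly increase. Its weight is $\sum_{e\in M}\eta(e)$. For points $p\le q$, let $\similarity(p,q)$ be the largest weight of a mapping whose opening and closing cells lie in the rectangle with corners $p$ and $q$.
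\end{definition}

Deleting a node erases its two occurrences from the traversal sequence. Hence the mappings are exactly the correspondences between the surviving nodes when both trees are reduced to the same shape. Compared with deleting everything, each pair $e$ of a mapping saves $\eta(e)$ operations. This gives the standard identity \cite{Tai79,Mao21}
\[
\ed(T_1,T_2)=n+m-\similarity\bigl((1,1),(2n+1,2m+1)\bigr).
\]
The largest weight of a mapping that consists of $e$ and pairs below $e$ is
\[
w(e)=\eta(e)+\similarity\bigl(s_e+(1,1),\,t_e-(1,1)\bigr).
\]
Our algorithm computes $w(e)$ for every pair. To obtain the distance, first put a new root above each tree, and apply the identity to the similarity $w(e)-\eta(e)$, where $e$ is the pair of new roots.

\subsection{Definitions and results for matrices}

The \emph{max-plus product} $A\star B$ has entries $\max_l\{A_{il}+B_{lj}\}$. An integer matrix is \emph{$W$-bounded-difference} if entries adjacent in a row or a column differ by at most $W$. It is \emph{bounded-difference} if $W=O(1)$. The following result is stated in \cite{BGSV16} for the min-plus product, which is equivalent by negation.

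\begin{theorem}[{\cite[Theorem 1]{BGSV16}}]\label{thm:bd}
The max-plus product of two $k\times k$ bounded-difference matrices can be computed deterministically in $O(k^{2.8603})$ time.
\end{theorem}

For a function or matrix $D$ on pairs of points, $D[X,Y]$ is its restriction to $X\times Y$, and $D[X]=D[X,X]$. If $D$ is indexed by $Z$ and $D'$ is indexed by $S\subseteq Z$, we define
\[
\JOIN(D,D')=\max\bigl(D,\ D[Z,S]\star D'\star D[S,Z]\bigr),
\]
where the maximum is entry-wise. For $S=\emptyset$ this is $D$.

\section{Review of previous algorithms}\label{sec:review}

\paragraph{Mao's algorithm.} Mao \cite{Mao21} compares selected subforests of $T_1$ with all subforests of $T_2$. The resulting matrices are stored implicitly in persistent segment trees. There are two types of transitions. The first concatenates two forests and needs a dedicated product for triangular matrices with small entries. The second adds a few nodes around a forest. It treats the bottom, middle, and top of a path separately, using an auxiliary cubic algorithm and link/cut trees.

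\paragraph{The algorithm of Nogler et al.} The alignment graph in \cite{NPS25} is available once the similarities between subtrees are known. To compute these, the authors fix a root-to-leaf path, or spine, in each tree. A solution then becomes two paths, one for each side of the spines, which interact where spine nodes are matched. They give one algorithm for border-to-border distances and another for this two-path problem.

\paragraph{Relation to our algorithm.} We keep the distances between \emph{all} points of a separator, in a single graph. These already include the distances from one side of a spine to the other. As a result we never distinguish left from right, or spine nodes from other nodes, and $\JOIN$ is our only transition.

\section{Our algorithm}\label{sec:algorithm}

Section~\ref{sec:graph} defines the graph. Section~\ref{sec:main} gives the algorithm and its analysis, assuming two lemmas that are proved in Sections~\ref{sec:separator} and~\ref{sec:pieces}.

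\subsection{An alignment graph with backward edges}\label{sec:graph}

For a set $E$ of pairs, let $G_E$ be the directed graph on the points with the following edges:
\begin{itemize}
\item a \emph{forward edge} of weight $0$ from each point to its right neighbor and to its upper neighbor;
\item the reverse of each forward edge, called a \emph{backward edge}, of weight $-4$;
\item a \emph{shortcut} of weight $w(e)$ from $s_e$ to $t_e$, for each $e\in E$.
\end{itemize}
Let $G$ be the graph with all shortcuts.

\begin{lemma}\label{lem:graph}
For $p\le q$, the largest weight of a walk from $p$ to $q$ in $G$ is $\similarity(p,q)$. It is attained by a walk without backward edges.
\end{lemma}

\begin{proof}
Take a mapping $M$ that attains $\similarity(p,q)$. Any two of its pairs are either nested in both trees, or side by side in the same order in both trees. So the pairs of $M$ that are below no other pair of $M$ can be listed as $e_1,\dots,e_h$ with $p\le s_{e_1}\le t_{e_1}\le s_{e_2}\le\dots\le t_{e_h}\le q$. Joining their shortcuts by forward edges gives a walk of weight $\sum_i w(e_i)\ge\similarity(p,q)$.

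Conversely, take any walk from $p$ to $q$, say with $b$ backward edges. For each shortcut $e$ on it, choose a mapping that attains $w(e)$. Replace the shortcut by a monotone path that crosses the opening and closing cells of this mapping diagonally and otherwise uses forward edges. We obtain a list of pairs, possibly with repetitions, each of which owns two diagonal steps. Their total $\eta$-value is the weight of the original walk plus $4b$.

Call a row or column \emph{spoiled} if a backward edge crosses it. Crossings alternate in direction, so a row or column with $c\ge1$ backward crossings has at most $c+1\le 2c$ forward crossings. Hence at most $2b$ diagonal steps cross a spoiled row or column. Discard the pairs that own these steps. We lose at most $4b$.

The column of a remaining diagonal step is never crossed backward. So the walk is to the left of that column at all earlier times and to its right at all later times. The same holds for its row. Therefore the remaining diagonal steps lie between $p$ and $q$ and strictly increase in both coordinates. The remaining pairs thus form a mapping in this rectangle, and it weighs at least as much as the original walk.
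\end{proof}

Taking $p=q$ shows that no closed walk has positive weight. Since $G_E$ is strongly connected, the largest weight $d_E(p,q)$ of a walk from $p$ to $q$ in $G_E$ is finite for \emph{all} points $p,q$, and a simple path attains it. We call it the \emph{distance}. For example, $d_\emptyset(p,q)=-4\max(p_1-q_1,0)-4\max(p_2-q_2,0)$. We need three facts.
\begin{itemize}
\item[(a)] Moving $p$ or $q$ to a neighboring point changes $d_E(p,q)$ by at most $4$.
\item[(b)] If $E$ contains all pairs below $e$, then $w(e)=\eta(e)+d_E\bigl(s_e+(1,1),\,t_e-(1,1)\bigr)$.
\item[(c)] $d_{E\cup\{e\}}(p,q)=\max\{d_E(p,q),\ d_E(p,s_e)+w(e)+d_E(t_e,q)\}$.
\end{itemize}
Fact (a) holds because neighbors are joined in both directions by edges of weight at least $-4$. Fact (b) follows from Lemma~\ref{lem:graph}, since a walk without backward edges between these two points can use only shortcuts of pairs below $e$. Fact (c) holds because a simple path uses the new shortcut at most once.

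\subsection{Main algorithm}\label{sec:main}

\subsubsection{Overview}

For a set $P$ of pairs, let $\overline P$ be the set of all other pairs. Let $K(P)$ be the set of corners of cells that belong to pairs in $P$. The \emph{boundary} of $P$ is
\[
\partial P=K(P)\cap K(\overline P).
\]
Note that $\partial P=\partial\overline P$. The first lemma says that the effect of adding shortcuts of $P$ is determined by distances on $\partial P$.

\begin{lemma}\label{lem:join}
Let $A\subseteq B$ be sets of pairs with $B\setminus A\subseteq P$, and let $\partial P\subseteq Z\subseteq K(\overline P)$. Then
\[
d_B[Z]=\JOIN\bigl(d_A[Z],\,d_B[\partial P]\bigr).
\]
\end{lemma}

The second lemma supplies sets with small boundaries.

\begin{lemma}\label{lem:pieces}
Given a tree $T$, we can build in $O(|T|)$ time a hierarchy of nonempty node sets, called \emph{pieces}, with $T$ at the top, such that:
\begin{itemize}
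\item[(i)] the occurrences of the nodes of a piece form at most two intervals of the traversal sequence;
\item[(ii)] each piece $U$ with $|U|\ge2$ is partitioned into a list of at most five pieces, its \emph{parts}, each of size at most $|U|/2$;
\item[(iii)] no node of a part is an ancestor of a node of a later part in the same list;
\item[(iv)] for every $k\ge1$, at most $2|T|/k$ pieces have size at least $k$.
\end{itemize}
\end{lemma}

\subsubsection{Implementation}

We apply Lemma~\ref{lem:pieces} to both trees. Algorithm~\ref{alg:main} takes a piece $U$ of $T_1$ and a piece $V$ of $T_2$, and \emph{finishes} all pairs of $P=U\times V$, meaning that it computes their weights $w(e)$. Its specification is as follows.
\begin{quote}
Let $E\subseteq\overline P$ be the set of pairs finished before the call. The call receives $D'=d_E[\partial P]$ and returns $d_{E\cup P}[\partial P]$.
\end{quote}
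The first call has $U=T_1$ and $V=T_2$. Its boundary is empty, so it receives the empty matrix.

\begin{algorithm}[h]
\caption{$\COMPUTE(U,V,D')$, where $P=U\times V$}\label{alg:main}
\begin{algorithmic}[1]
\If{$P$ consists of one pair $e$}
  \State $Z\gets K(P)$
  \State $D\gets\JOIN(d_\emptyset[Z],D')$\label{line:in1}
  \State read $w(e)$ from $D$ by (b), then update $D$ by (c)\label{line:base}
\Else
  \State split the larger of $U$ and $V$ (say $U$ in a tie) into its parts, keeping the other whole
  \State let $P_i=U_i\times V_i$ for $i=1,\dots,h$ be the resulting partition of $P$, in order
  \State $Z\gets\partial P_1\cup\dots\cup\partial P_h$
  \State $D\gets\JOIN(d_\emptyset[Z],D')$\label{line:in2}
  \For{$i=1,\dots,h$}
    \State $D\gets\JOIN\bigl(D,\ \COMPUTE(U_i,V_i,D[\partial P_i])\bigr)$\label{line:out}
  \EndFor
\EndIf
\State\Return $D[\partial P]$
\end{algorithmic}
\end{algorithm}

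We verify the specification by induction on $|P|$. In both branches $\partial P\subseteq Z\subseteq K(P)$. Indeed, in the second branch a point of $\partial P$ touches a cell of some $P_i$ and a cell of $\overline P$, so it lies in $\partial P_i$. We may therefore apply Lemma~\ref{lem:join} to the set $\overline P$, with $A=\emptyset$ and $B=E$. It shows that $D=d_E[Z]$ after Line~\ref{line:in1} or Line~\ref{line:in2}.

Suppose that $P=\{e\}$. Every pair below $e$ is already finished: the call that separated it from $e$ handled it first, by (iii). The points $s_e$, $s_e+(1,1)$, $t_e-(1,1)$, and $t_e$ all lie in $Z$. So Line~\ref{line:base} computes $w(e)$ and $d_{E\cup P}[Z]$ correctly.

Otherwise, let $E_i=E\cup P_1\cup\dots\cup P_i$, and suppose that $D=d_{E_{i-1}}[Z]$ before the $i$-th execution of Line~\ref{line:out}. The recursive call receives the right matrix, so it returns $d_{E_i}[\partial P_i]$. We have $Z\subseteq K(\overline{P_i})$, because $\partial P_i\subseteq K(\overline{P_i})$ and $\partial P_j\subseteq K(P_j)\subseteq K(\overline{P_i})$ for $j\ne i$. Lemma~\ref{lem:join}, applied to $P_i$ with $A=E_{i-1}$ and $B=E_i$, gives $D=d_{E_i}[Z]$. At the end of the loop $D=d_{E\cup P}[Z]$, as required.

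\subsubsection{Total running time}

We claim that a call takes $O(\kappa^\alpha)$ time apart from its recursive calls, where $\kappa=\min(m,\max(|U|,|V|))$. This is clear when $|P|=1$, since then $|Z|\le16$.

By (i), the cells of $P$ form at most four rectangles, the products of the maximal intervals of $U$ and $V$. The set $\partial P$ is the union of those sides of the rectangles that do not lie on the border of the grid. A vertical side has at most $2|V|+1$ points, and a horizontal side has at most $2|U|+1$. If $|U|>m$, then $V$ has not been split, so $V=T_2$ and all horizontal sides lie on the border. The same description applies to each $P_i$. Thus each of $\partial P$, $\partial P_i$, and $Z$ is a union of $O(1)$ segments with $O(\kappa)$ points each.

List the points segment by segment, allowing repetitions. This cuts each distance matrix into $O(1)$ blocks, which are $4$-bounded-difference by (a). The intermediate product in $\JOIN$ has the same property, because each of its blocks is an entry-wise maximum of $4$-bounded-difference matrices, one for each middle index. We pad the blocks to a common square size by repeating their last rows and columns. A $\JOIN$ then takes $O(1)$ bounded-difference products of size $O(\kappa)$, which proves the claim.

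Now fix $k\le m$ and consider a call with $\kappa\ge k$. We always split the larger piece, so every split leading to this call was applied to a piece of size at least $k$. Hence each of $U$ and $V$ is a whole tree or a part of such a piece. By (ii) and (iv), there are at most $(1+10n/k)(1+10m/k)=O(nm/k^2)$ such calls. Grouping the calls by the power of two $k$ with $k\le\kappa<2k$, the total time is
\[
\sum_{k=1,2,4,\ldots;\ k\le m}O\!\left(\frac{nm}{k^2}\cdot k^\alpha\right)=O(nm^{\alpha-1}).
\]
This proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:mao}, once we prove the two lemmas.

\subsection{Boundaries are separators}\label{sec:separator}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
The two ends of any edge of $G$ are corners of cells that belong to one and the same pair. So both ends lie in $K(P)$, or both lie in $K(\overline P)$. It follows that every walk between $K(P)$ and $K(\overline P)$, in either direction, visits their intersection $\partial P$.

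For $p,q\in Z$ we must show that
\[
d_B(p,q)=\max\Bigl\{d_A(p,q),\ \max_{x,y\in\partial P}\bigl(d_A(p,x)+d_B(x,y)+d_A(y,q)\bigr)\Bigr\}.
\]
Each term on the right is the weight of a walk from $p$ to $q$ in $G_B$. Conversely, take a heaviest such walk. If it uses no shortcut of $B\setminus A$, its weight is at most $d_A(p,q)$. Otherwise, note that these shortcuts have their ends in $K(P)$, while $p,q\in K(\overline P)$. So the walk visits some $x\in\partial P$ before traversing the first of them, and some $y\in\partial P$ after traversing the last. Its weight is then at most $d_A(p,x)+d_B(x,y)+d_A(y,q)$.
\end{proof}

\subsection{Decomposing a tree into pieces}\label{sec:pieces}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
The \emph{chain} of a subtree $F_0$ is the sequence of forests $F_0\supset F_1\supset\dots\supset\emptyset$ obtained as follows. If the current forest is one tree, remove its root. Otherwise remove the smaller of its leftmost and rightmost trees. Each $F_c$ is closed under taking descendants and occupies one interval of the traversal sequence. Each \emph{layer} $F_{c-1}\setminus F_c$ is a single node or a subtree of size at most $|F_0|/2$.

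We build the chain of $T$, and recursively the chain of every layer with more than one node. Each layer takes constant time, and each node is the topmost node of at most two layers, so this takes $O(|T|)$ time. Every piece will have the form $F_i\setminus F_j$ in some chain, which gives (i). A layer with more than one node is represented in its own chain.

To split $U=F_i\setminus F_j$ with $|U|\ge2$, use binary search to find the least $c>i$ with $|F_c\setminus F_j|\le|U|/2$. Cut $U$ into
\[
F_c\setminus F_j,\qquad F_{c-1}\setminus F_c,\qquad F_i\setminus F_{c-1},
\]
in this order, omitting empty sets. By the choice of $c$, the first and third sets have size at most $|U|/2$. If the middle layer is larger than $|U|/2$, cut it once more in the same way, along its own chain. Every layer of that chain has at most half its size, so all three new sets are small enough. This gives (ii). Property (iii) holds because the forests of a chain are closed under taking descendants.

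By (ii), pieces with sizes in $[k,2k)$ are pairwise disjoint, so there are at most $|T|/k$ of them. Summing over $k,2k,4k,\dots$ gives (iv). A split takes $O(\log|U|)$ time, so all splits together take $\sum_{a\ge0}O((a+1)|T|/2^a)=O(|T|)$ time.
\end{proof}

\section{Speed-ups and future work}\label{sec:future}

\subsection{Speed-ups}

Any faster deterministic product can be used in Theorem~\ref{thm:main}. The monotone min-plus product of \cite{JPSX26} includes the bounded-difference case and takes $O(k^{2.686})$ deterministic time. It gives $O(nm^{1.686})$, so our proof also recovers the last row of Table~\ref{table:ted}.

The algorithm applies to the weighted problem as well. Let $\eta(u,v)$ be the cost of deleting $u$ and $v$ minus the cost of relabeling one as the other. Omit the backward edges and allow $-\infty$ as a distance. Lemma~\ref{lem:graph} then needs only the case $b=0$, and the rest is unchanged except that (a) is lost. So an $O(k^\alpha)$ time algorithm for the general max-plus product, with $\alpha>2$, finds the weight of an optimal mapping in $O(nm^{\alpha-1})$ time. A reduction of this kind was first obtained in \cite{NPS25}.

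\subsection{Future work}

Our algorithm uses only fact (a) about its matrices. It would be interesting to know whether they have further structure that allows a truly sub-cubic algorithm without fast matrix multiplication.

\appendix

\section{Strassen's algorithm is enough}\label{app:bd}

This appendix is optional. It replaces Theorem~\ref{thm:bd} by a weaker bound that still implies Theorem~\ref{thm:mao}. The ideas are not new: we combine the block approximation of \cite{BGSV16}, the polynomial encoding of \cite{AGM97}, and the counting modulo a prime of \cite{CDXZ22} (derandomized in \cite{JPSX26}). We use that $k\times k$ matrices over a ring can be multiplied with $O(k^\tau)$ ring operations, where $\tau=\log_2 7$ \cite{Str69}. The notation $\widetilde O$ hides polylogarithmic factors.

\begin{lemma}
The max-plus product of two $k\times k$ bounded-difference matrices can be computed deterministically in $\widetilde O(k^{(6+\tau)/3})\le O(k^{2.94})$ time.
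\end{lemma}

\begin{proof}
Let $A$ and $B$ be $W$-bounded-difference. After subtracting a constant from each matrix, all entries have absolute value $O(k)$. Cut the indices into blocks of length $g=\lceil k^{(3-\tau)/3}\rceil$, and let the \emph{representative} $i^*$ of $i$ be the first index of its block. Compute $C_{i^*j^*}=\max_{l^*}\{A_{i^*l^*}+B_{l^*j^*}\}$ by brute force, and put
\[
\sigma(i,l,j)=C_{i^*j^*}-A_{il}-B_{lj},\qquad h=4Wg.
\]
Then $|\sigma(i,l,j)-\sigma(i^*,l^*,j^*)|\le h$ and $\min_{l^*}\sigma(i^*,l^*,j^*)=0$. Hence $\min_l\sigma(i,l,j)$, which determines $(A\star B)_{ij}$, lies in $[-h,h]$. So it suffices to count, for all $i,j$ and all $t\in[-h,h]$, the indices $l$ with $\sigma(i,l,j)=t$.

Let $p\in[g^2,2g^2]$ be a prime. We may assume that $k$ is large enough that $p>2h$. Multiply the matrices $(z^{A_{il}\bmod p})$ and $(z^{B_{lj}\bmod p})$ over $\mathbb Z[z]/(z^p-1)$. With Strassen's algorithm and fast polynomial multiplication this takes $\widetilde O(g^2k^\tau)$ time, since all coefficients have $O(\log k)$ bits. The result counts the indices $l$ with $\sigma(i,l,j)\equiv t\pmod p$.

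Call a triple of representatives \emph{bad} if its $\sigma$-value is within $2h$ of a nonzero multiple of $p$. If $\sigma(i,l,j)\equiv t\pmod p$ but $\sigma(i,l,j)\ne t$, then $(i^*,l^*,j^*)$ is bad. We can therefore correct all counts by inspecting the at most $g^3$ triples represented by each bad triple.

A fixed triple of representatives is bad only if $p$ divides one of at most $4h+1$ nonzero integers of absolute value $O(k)$. This holds for $O(g\log k)$ primes, while by Chebyshev's bound there are $\Omega(g^2/\log g)$ primes in $[g^2,2g^2]$. So some prime has only $\widetilde O((k/g)^3/g)$ bad triples. We find it by trying all primes, in $O(g^2(k/g)^3)=O(k^3/g)$ time. The corrections then take $\widetilde O(k^3/g)$ time, and the total is $\widetilde O(k^3/g+g^2k^\tau)=\widetilde O(k^{(6+\tau)/3})$.
\end{proof}

\end{document}
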